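\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\proofstep}[1]{\par\medskip\textit{#1}\enspace\ignorespaces}

\begin{document}

\title[On the instability of nonlocal Delaunay sets with small slope]{On the instability of nonlocal Delaunay sets\\ with small slope in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
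We give a short proof of Bruera's theorem that the planar nonlocal Delaunay sets bifurcating from straight bands are unstable under volume-preserving periodic variations. The proof covers every order $\alpha\in(0,1)$, whereas the first branch had been treated rigorously only for $\alpha$ close to $1$.

More generally, we show that a nonlocal Delaunay set with slope at most $1/8$ is either a straight band or unstable. We join the set to its translate by half a period, and observe that the fourth derivative of the perimeter is negative along this segment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the stability of planar sets of the form
\[
E_u=\{(z_1,z_2)\in\R^2:|z_2|<u(z_1)\},
\]
where the generatrix $u$ is positive, even, and $2\pi$-periodic. Fix $\alpha\in(0,1)$, and let $K(z)=|z|^{-2-\alpha}$ and $\Omega=(-\pi,\pi)\times\R$. The periodic nonlocal perimeter of a set $E$, and its nonlocal mean curvature (NMC) at $x\in\partial E$, are
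\[
\cP_\alpha[E]=\int_{E\cap\Omega}\int_{E^c}K(x-y)\,dy\,dx,
\qquad
H_\alpha[E](x)=\mathrm{PV}\int_{\R^2}\{\chi_{E^c}(y)-\chi_E(y)\}K(x-y)\,dy .
\]
We abbreviate $\cP(u)=\cP_\alpha[E_u]$ and $H(u)(s)=H_\alpha[E_u](s,u(s))$. When $H(u)$ is constant, $E_u$ is called a \emph{nonlocal Delaunay set}. Such sets are critical points of $\cP_\alpha$ under a constraint on the volume $|E\cap\Omega|$. The simplest ones are the straight bands (or cylinders) $u\equiv R$, whose NMC we denote by $h_R$.

For the classical perimeter, non-straight Delaunay sets exist only in dimensions $n\ge3$. In the nonlocal setting they appear already in the plane. Cabr\'e, Fall, Sol\`a-Morales, and Weth \cite{CFSW} found a branch of them bifurcating from a straight band, and Cabr\'e, Fall, and Weth \cite{CFW} proved that the branch is smooth and extended the construction to all dimensions. The corresponding minimization problem was studied in \cite{DDDV} and \cite{CCM}. It leads one to ask whether the bifurcated sets, known as \emph{near-cylinders}, can be stable.

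Bruera \cite{Bru} showed that planar near-cylinders are unstable, with one restriction. The first branch issues from a band whose second variation is nonnegative but degenerate. To decide its stability, he continues the eigenvalues of the linearized operator along the branch, expands a constrained Rayleigh quotient to second order, and expresses the leading coefficient through gamma and Bessel functions. The sign of this coefficient is proved for $\alpha$ near $1$, and observed numerically for the other values \cite[Remark 1.6]{Bru}.

Here we replace this analysis by one test function and one elementary inequality. The argument treats all branches and all $\alpha\in(0,1)$ at once.

\subsection{Main results}
We use the notion of stability of \cite{Bru}. A \emph{variation} of $E_u$ is a family of sets $E_{\eta_\tau u}$, $|\tau|<\varepsilon$, all with the same volume in $\Omega$. Here $\eta_\tau(s)$ is of class $C^2$ in $(\tau,s)$, is even and $2\pi$-periodic in $s$, and $\eta_0\equiv1$. The set $E_u$ is a \emph{critical point} if $\frac{d}{d\tau}\big|_{\tau=0}\cP(\eta_\tau u)=0$ for every variation. A critical point is \emph{stable} if $\frac{d^2}{d\tau^2}\big|_{\tau=0}\cP(\eta_\tau u)\ge0$ for every variation, and \emph{unstable} otherwise. We write $\T=\R/2\pi\mathbb Z$.

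The near-cylinders are described by the following known result \cite[Theorem 1.3]{Bru}.

\begin{theorem}\label{thm:branches}
Let $0<\alpha<\beta<1$. There is $R_1>0$, depending only on $\alpha$, with the following property. For each $m\ge1$, set $R_m=R_1/m$. Then there are $\nu_m>0$ and a smooth curve
\[
(-\nu_m,\nu_m)\ni a\mapsto(\gamma_m(a),v_m(a))\in\R\times C^{1,\beta}_{even}(\T),\qquad (\gamma_m(0),v_m(0))=(1,0),
\]
with $v_m(a)$ orthogonal to $\cos(m\cdot)$ in $L^2(\T)$, such that
\[
w_m(a)=\gamma_m(a)R_m+a\big(\cos(m\cdot)+v_m(a)\big)
\]
is positive and satisfies $H(w_m(a))=h_{\gamma_m(a)R_m}$.

In a suitable neighbourhood of $\{(R,R):R>0\}$ in $\R\times C^{1,\beta}_{even}(\T)$, the solutions $(R,u)$ of $H(u)=h_R$ are exactly the pairs $(R,R)$ and $(\gamma_m(a)R_m,w_m(a))$.
\end{theorem}

Our goal is the next theorem. It is the main result of \cite[Theorem 1.5]{Bru}, except that claim (2) is proved there only for $\alpha\ge\alpha_0$, with some $\alpha_0<1$.

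\begin{theorem}\label{thm:main}
Let $0<\alpha<\beta<1$, and let $R_1$ and $w_m(a)$ be as in Theorem \ref{thm:branches}.
\begin{enumerate}
\item The straight band $u\equiv R$ is stable if $R\ge R_1$ and unstable if $0<R<R_1$. Moreover, $R_1=O(\sqrt{1-\alpha})$ as $\alpha\uparrow1$.
\item The set $E_{w_1(a)}$ is unstable for all sufficiently small $|a|>0$.
\item For $m\ge2$, the set $E_{w_m(a)}$ is unstable for all sufficiently small $|a|$.
\end{enumerate}
The smallness required of $|a|$ depends only on $\alpha$, $\beta$, and $m$.
\end{theorem}

We deduce claims (2) and (3) from a statement which does not involve bifurcation.

\begin{theorem}\label{thm:slope}
Let $\alpha\in(0,1)$, and let $u\in C^1_{even}(\T)$ be positive and nonconstant, with $|u'|\le1/8$. If $E_u$ is a critical point, then it is unstable.
\end{theorem}

\begin{corollary}\label{cor:classification}
Let $\alpha\in(0,1)$, and let $u\in C^1_{even}(\T)$ be positive, with $|u'|\le1/8$. Then $E_u$ is a stable critical point if, and only if, $u\equiv R$ for some $R\ge R_1$.
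\end{corollary}

In particular, the classification in \cite[Corollary 1.7]{Bru} of the critical points which are $\varepsilon$-close in $C^{1,\beta}$ to the band $u\equiv R$ holds for all $\alpha\in(0,1)$ and all $R>0$. One can take $\varepsilon=\min\{1/8,R\}$, where the second entry only serves to keep $u$ positive. We have not optimized the constant $1/8$, and we make no claim about steeper sets.

\begin{remark}[The idea of the proof]
Let $\tilde u$ be the translate of $u$ by half of its least period, and let $f(\tau)=\cP((1-\tau)u+\tau\tilde u)$. Both ends of this segment are critical points, so $f''$ has zero mean on $[0,1]$. By symmetry, $f''(0)=f''(1)$. If $f''$ is strictly concave, these two facts force $f''(0)<0$. Hence it is enough to show that the fourth variation of $\cP$ is negative, and this does not involve the equation satisfied by $u$.
\end{remark}

The principle that a negative fourth variation causes instability has a precedent in the work of Laugesen and Pugh on thin films; see \cite{LP00} and \cite[Theorem 1]{LP02}. They prove that nonconstant periodic critical points of $\int\{\frac12(u')^2-F(u)\}$ with prescribed mass are unstable when $F''''>0$, with $u''$ as an unstable direction. Our direction $\tilde u-u$ needs no regularity beyond $C^1$. We do not know a reference for this use of the half-period translate. The fourth variation at the band $u\equiv R_1$, in the direction $\cos(\cdot)$, is present in \cite{Bru} as one of the two terms of the leading coefficient.

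The stability threshold for straight cylinders is due to Cabr\'e, Csat\'o, and Mas (see \cite[Theorem 1.3]{CCM}), and the Fourier computation behind it goes back to \cite{CFSW}. In a complementary direction, Seo \cite{Seo} recently proved that sufficiently wide bands are the only global minimizers. We use neither that result nor any result of \cite{Bru}.

The rest of the paper has four sections. Section \ref{sec:variations} computes the variations of $\cP$ and settles the case of straight bands. Section \ref{sec:branches} gives, for completeness, the standard proof of Theorem \ref{thm:branches}; Theorem \ref{thm:slope} and Corollary \ref{cor:classification} are independent of it. Section \ref{sec:instability} proves the instability results, and Section \ref{sec:computations} contains the estimate of the fourth variation on which they rest.

\section{On the variations of the periodic nonlocal perimeter}\label{sec:variations}

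Let $\cO$ be the open convex set of positive functions in $C^1(\T)$. We write $K(t,y)=(t^2+y^2)^{-(2+\alpha)/2}$ and
\[
\delta_\pm v(s,t)=v(s)\pm v(s-t),\qquad \iint g=\int_\R\int_{-\pi}^{\pi}g(s,t)\,ds\,dt .
\]
For integrands that are $2\pi$-periodic in $s$, the double integral is unchanged by the substitution
\begin{equation}\label{eq:swap}
(s,t)\mapsto(s-t,-t),
\end{equation}
which exchanges $v(s)$ and $v(s-t)$. Finally, for $t\neq0$ we set
\[
W(t,y)=\int_0^y\!\int_0^rK(t,\rho)\,d\rho\,dr,\qquad V(t,y)=\int_0^y\!\int_r^\infty K(t,\rho)\,d\rho\,dr .
\]
Thus $W$ is even in $y$, and $W_{yy}=K=-V_{yy}$.

Formula \eqref{eq:energy} below is known; see \cite[Section 2.1]{Seo}, where it is traced to \cite{Alv}. We repeat its short derivation.

\begin{lemma}\label{lem:energy}
For every $u\in\cO$,
\begin{equation}\label{eq:energy}
\cP(u)=2\iint\{W(t,\delta_-u)+V(t,\delta_+u)\}.
\end{equation}
The functional $\cP$ is invariant under translations in $s$ and is of class $C^\infty$ in $\cO$. For $j\ge2$,
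\begin{equation}\label{eq:derivatives}
D^j\cP(u)[v,\dots,v]=2\iint\big\{\partial_y^{j-2}K(t,\delta_-u)\,(\delta_-v)^j-\partial_y^{j-2}K(t,\delta_+u)\,(\delta_+v)^j\big\}.
\end{equation}
If in addition $u\in C^{1,\beta}(\T)$ with $\beta\in(\alpha,1)$, then
\begin{equation}\label{eq:first}
D\cP(u)[v]=2\int_{-\pi}^{\pi}H(u)\,v\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa(t)=\int_0^\infty K(t,\rho)\,d\rho$, so that $W+V=\kappa(t)y$. For $p,q>0$,
\begin{align*}
\int_{|x|<p}\int_{|y|>q}K(t,x-y)\,dy\,dx&=4p\kappa(t)-2W(t,p+q)+2W(t,p-q)\\
&=2W(t,p-q)+2V(t,p+q)+2\kappa(t)(p-q).
\end{align*}
Take $p=u(s)$ and $q=u(s-t)$, and integrate in $s$ over a period. The last term disappears. Integrating next in $t$ gives \eqref{eq:energy}, from which translation invariance is clear.

We have $|\delta_-v|\le2\|v\|_{C^1}\min\{|t|,1\}$ and $\delta_+u\ge2\min u>0$. We also have
\[
|W|\le y^2|t|^{-2-\alpha},\qquad |W_y|\le|y||t|^{-2-\alpha},\qquad |\partial_y^{j-2}K|\le C_j(|t|+|y|)^{-j-\alpha},
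\]
the last bound by homogeneity. For $y>0$ we have $0\le V_y\le C(|t|+y)^{-1-\alpha}$, and hence $0\le V\le C\min\{|t|^{-\alpha},y|t|^{-1-\alpha}\}$. Therefore the integrand of \eqref{eq:energy}, and each of its derivatives with respect to $u$ in directions of unit $C^1$ norm, is bounded by a multiple of $\min\{|t|^{-\alpha},|t|^{-1-\alpha}\}$, locally uniformly in $u\in\cO$. This function is integrable. So $\cP$ is smooth and can be differentiated under the integral sign, which gives \eqref{eq:derivatives}.

For \eqref{eq:first} we use the expression for the NMC in \cite[Lemma 4.1]{CFSW}, obtained by integrating in the vertical variable. For positive $u\in C^{1,\beta}(\T)$ it reads
\begin{equation}\label{eq:NMC}
\tfrac12H(u)(s)=\lim_{\varepsilon\downarrow0}\int_{|t|>\varepsilon}\{W_y(t,\delta_-u)+V_y(t,\delta_+u)\}\,dt .
\end{equation}
The limit is uniform in $s$. Indeed, since $W_y$ is odd in $y$, its values at $t$ and $-t$ in \eqref{eq:NMC} add up to at most $|t|^{-2-\alpha}|2u(s)-u(s-t)-u(s+t)|\le C|t|^{\beta-\alpha-1}$ in absolute value. On the other hand, by \eqref{eq:swap},
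\[
2\iint_{|t|>\varepsilon}\{W_y(t,\delta_-u)\,\delta_-v+V_y(t,\delta_+u)\,\delta_+v\}=4\iint_{|t|>\varepsilon}\{W_y(t,\delta_-u)+V_y(t,\delta_+u)\}\,v(s).
\]
Letting $\varepsilon\downarrow0$ yields \eqref{eq:first}.
\end{proof}

\subsection{A criterion for stability}
In the plane, the volume constraint is linear in $u$. Its tangent space is
\[
Z=\Big\{v\in C^1_{even}(\T):\int_{-\pi}^\pi v\,ds=0\Big\}.
\]

\begin{lemma}\label{lem:criterion}
Let $u\in\cO$ be even. Then $E_u$ is a critical point if, and only if, $D\cP(u)$ vanishes on $Z$. In that case, it is stable if, and only if, $D^2\cP(u)[v,v]\ge0$ for all $v\in Z$.
\end{lemma}

\begin{proof}
Given a variation, $u_\tau=\eta_\tau u$ is a $C^1$ curve in $\cO$ for small $|\tau|$. Its velocity $\dot u_\tau$ lies in $Z$, and $\frac{d}{d\tau}\cP(u_\tau)=D\cP(u_\tau)[\dot u_\tau]$. If $D\cP(u)$ vanishes on $Z$, this equals $(D\cP(u_\tau)-D\cP(u))[\dot u_\tau]$. Dividing by $\tau$, we see that the second derivative at $\tau=0$ is $D^2\cP(u)[\dot u_0,\dot u_0]$.

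It remains to check that the initial velocities $\dot u_0$ are dense in $Z$. Given $v\in Z$, approximate $v/u$ in $C^1(\T)$ by a smooth even function $\zeta$, and subtract a small constant so that $\int_{-\pi}^\pi\zeta u\,ds=0$. Then $\eta_\tau=1+\tau\zeta$ defines a variation, and $\dot u_0=\zeta u$ is close to $v$.
\end{proof}

By \eqref{eq:first} and Lemma \ref{lem:criterion}, every nonlocal Delaunay set of class $C^{1,\beta}$ is a critical point.

\subsection{The case of straight bands}
Let $e_k$, $k\ge0$, be the function $\cos(k\cdot)$ normalized in $L^2(\T)$, and let $\hat v_k$ be the coefficients of an even function $v$ in this basis. Parseval's identity gives $\int_{-\pi}^\pi(\delta_\pm v)^2ds=2\sum_k(1\pm\cos kt)\hat v_k^2$. Hence, by \eqref{eq:derivatives},
\begin{equation}\label{eq:diagonal}
D^2\cP(R)[v,v]=4\sum_{k\ge0}\mu_k(R)\,\hat v_k^2,
\end{equation}
where
\[
\mu_k(R)=\int_\R(1-\cos kt)K(t,0)\,dt-\int_\R(1+\cos kt)K(t,2R)\,dt .
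\]
Clearly $\mu_0<0$, and scaling shows that
\begin{equation}\label{eq:scaling}
\mu_k(R)=k^{1+\alpha}\mu_1(kR)\qquad\text{for }k\ge1 .
\end{equation}
Since $K_y<0$ for $y>0$, we have $\mu_1'>0$. Moreover, $\mu_1$ tends to $-\infty$ as $R\downarrow0$ and has a positive limit as $R\uparrow\infty$. We define $R_1$ to be its unique zero.

\begin{proposition}\label{prop:bands}
The band $u\equiv R$ is stable if, and only if, $R\ge R_1$. Moreover, $4R_1^2\le3\pi(1-\alpha)$ whenever $3\pi(1-\alpha)\le1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:criterion} and \eqref{eq:diagonal}, the band is stable exactly when $\mu_k(R)\ge0$ for all $k\ge1$. By \eqref{eq:scaling}, this means $R\ge R_1$.

Next, using $1-\cos t\ge t^2/3$ for $|t|\le1$, the equation $\mu_1(R_1)=0$, and $K(t,1)\le(1+t^2)^{-1}$, we find
\[
\frac{2}{3(1-\alpha)}\le\int_\R(1-\cos t)K(t,0)\,dt\le2\int_\R K(t,2R_1)\,dt\le\frac{2\pi}{(2R_1)^{1+\alpha}} .
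\]
Thus $(2R_1)^{1+\alpha}\le3\pi(1-\alpha)$. If the right-hand side is at most $1$, then $2R_1\le1$, and so $(2R_1)^2\le(2R_1)^{1+\alpha}$.
\end{proof}

\section{The bifurcated families of near-cylinders}\label{sec:branches}

Nothing in this section is new: we follow the method of \cite{CFW}. It relies on three published results, in which $0<\alpha<\beta<1$.
\begin{itemize}
\item[(a)] The map $H:\{u\in C^{1,\beta}(\R):\inf u>0\}\to C^{\beta-\alpha}(\R)$ is of class $C^\infty$ \cite[Section 5]{CFW}.
\item[(b)] If $\varphi\in L^\infty(\R)$ and $(-\Delta)^{(1+\alpha)/2}\varphi\in C^{\beta-\alpha}(\R)$, then $\varphi\in C^{1,\beta}(\R)$ \cite[Proposition 2.8]{Sil}.
\item[(c)] Let $X,Y$ be Banach spaces, and let $\cF$ be a smooth map from a neighbourhood of $(R_*,0)\in\R\times X$ to $Y$, with $\cF(R,0)\equiv0$. Suppose that the kernel of $D_\varphi\cF(R_*,0)$ is spanned by some $e\ne0$, and that its range has codimension one and does not contain $\partial_RD_\varphi\cF(R_*,0)e$. Then, near $(R_*,0)$, the zero set of $\cF$ consists of the line $\varphi=0$ and a curve $(R(a),a(e+v(a)))$, $|a|<\nu$. Here $R(a)$ and $v(a)$ are smooth, $R(0)=R_*$, $v(0)=0$, and $v(a)$ lies in a prescribed closed complement of the kernel \cite[Theorems 1.7 and 1.18]{CR}.
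\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:branches}]
Let $X=C^{1,\beta}_{even}(\T)$, $Y=C^{\beta-\alpha}_{even}(\T)$, and $\cF(R,\varphi)=H(R+\varphi)-h_R$. By \eqref{eq:NMC}, $H$ preserves evenness and periodicity, so (a) shows that $\cF$ is smooth with values in $Y$. Differentiating \eqref{eq:first} and comparing with \eqref{eq:diagonal}, we get $D_\varphi\cF(R,0)=2L_R$, where $L_R$ multiplies the $k$-th Fourier coefficient by $\mu_k(R)$. That is,
\[
L_R\varphi=b\,(-\Delta)^{(1+\alpha)/2}\varphi-\int_\R\delta_+\varphi\,K(t,2R)\,dt,\qquad b=\int_\R(1-\cos t)K(t,0)\,dt>0 .
\]
The integral term is bounded on $X$, hence compact from $X$ to $Y$. The fractional Laplacian has the constants as its kernel, and it maps $X$ onto the zero-mean functions $g\in Y$. Indeed, the series $\sum_{k\ge1}k^{-1-\alpha}\hat g_ke_k$ converges uniformly, and its sum lies in $X$ by (b). Thus $L_R:X\to Y$ is Fredholm of index zero.

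By \eqref{eq:scaling}, $\mu_k(R)=0$ only when $k\ge1$ and $R=R_k$. If $R$ is none of the $R_m$, then $L_R$ is an isomorphism, and by the implicit function theorem all zeros of $\cF$ near $(R,0)$ have $\varphi=0$. If $R=R_m$, the kernel of $L_R$ is spanned by $\cos(m\cdot)$. Its range is orthogonal to $\cos(m\cdot)$ and has codimension one. Since $\mu_m'(R_m)>0$, we can apply (c), and we set $\gamma_m(a)=R(a)/R_m$ and $v_m(a)=v(a)$. The last claim follows by taking the union, over all $R>0$, of the neighbourhoods just obtained.
\end{proof}

\section{On the instability of the near-cylinders}\label{sec:instability}

The key ingredient is the following proposition, whose proof we postpone to Section \ref{sec:computations}.

\begin{proposition}\label{prop:fourth}
Let $\alpha\in(0,1)$, and let $w\in\cO$ satisfy $|w'|\le1/8$. Then
\[
D^4\cP(w)[v,v,v,v]<0\qquad\text{for every }v\in C^1(\T),\ v\not\equiv0 .
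\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
Let $T$ be the least period of $u$, and set
\[
v=u(\cdot+T/2)-u .
\]
This function has zero mean, and $v\not\equiv0$ by the minimality of $T$. It is even, because $u(-s+T/2)=u(s-T/2)=u(s+T/2)$. Thus $v\in Z$.

For $\tau\in[0,1]$, let $u_\tau=u+\tau v$ and $f(\tau)=\cP(u_\tau)$. Each $u_\tau$ is a convex combination of $u$ and a translate of $u$, so it is positive and $|u_\tau'|\le1/8$. By Proposition \ref{prop:fourth}, $f''$ is strictly concave on $[0,1]$.

Since $u_\tau(\cdot+T/2)=u_{1-\tau}$, translation invariance gives $f(\tau)=f(1-\tau)$. In particular $f''(0)=f''(1)$, and strict concavity yields $f''>f''(0)$ in $(0,1)$. Moreover, $f'(0)=0$ because $E_u$ is a critical point, and $f'(1)=-f'(0)=0$. Therefore
\[
D^2\cP(u)[v,v]=f''(0)<\int_0^1f''(\tau)\,d\tau=f'(1)-f'(0)=0 .
\]
By Lemma \ref{lem:criterion}, $E_u$ is unstable.
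\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Claim (1) is Proposition \ref{prop:bands}. Let $m\ge1$ and $a\ne0$. The set $E_{w_m(a)}$ has constant NMC, so it is a critical point. The function $w_m(a)$ is not constant, since its coefficient of $\cos(m\cdot)$ is $a$. Its slope is at most $|a|(m+\|v_m(a)\|_{C^1})$, which is less than $1/8$ for small $|a|$. Hence Theorem \ref{thm:slope} proves (2), and also (3) for $a\neq0$. For $m\ge2$ and $a=0$, we have $w_m(0)\equiv R_m<R_1$, and (1) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor::classification}]
Combine Theorem \ref{thm:slope} and Proposition \ref{prop:bands}.
\end{proof}

\section{Computations for the fourth variation}\label{sec:computations}

Differentiating the kernel twice, we get $K_{yy}=(2+\alpha)J$, where
\[
J(t,y)=\frac{(3+\alpha)y^2-t^2}{(t^2+y^2)^{3+\alpha/2}} .
\]
The function $J$ is even in each variable and homogeneous of degree $-4-\alpha$. By \eqref{eq:derivatives},
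\begin{equation}\label{eq:fourth}
-D^4\cP(w)[v,v,v,v]=2(2+\alpha)\iint\{A\,(\delta_-v)^4+B\,(\delta_+v)^4\},
\end{equation}
with
\[
A(s,t)=-J(t,\delta_-w),\qquad B(s,t)=J(t,\delta_+w).
\]
The coefficient $A$ comes from the interaction of each boundary curve with itself, and it is positive when the slope is small. The coefficient $B$ comes from the interaction between the two curves. It is negative for large $|t|$, but we will see that this tail is too small to affect the sign of \eqref{eq:fourth}.

\begin{proof}[Proof of Proposition \ref{prop:fourth}]
We divide the argument into two steps.

\proofstep{Step 1. Reduction to a one-dimensional integral.}
Since $|\delta_-w|\le|t|/8$,
\begin{equation}\label{eq:A}
A\ge\frac{15}{16}\Big(\frac{64}{65}\Big)^{7/2}|t|^{-4-\alpha}\ge\frac12|t|^{-4-\alpha}>0 .
\end{equation}
Define
\[
M(s,t)=\begin{cases}\min\{A,B\}&\text{if }B\ge0,\\ 4B&\text{if }B<0.\end{cases}
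\]
For all real $x$ and $y$ we have $(x-y)^4+(x+y)^4\ge2(x^4+y^4)$ and $(x+y)^4\le8(x^4+y^4)$. Using the first inequality where $B\ge0$ and the second where $B<0$, we obtain
\[
A\,(\delta_-v)^4+B\,(\delta_+v)^4\ge2M\,\{v(s)^4+v(s-t)^4\}.
\]
The function $M$ is integrable, because $|M|\le4|B|$, and it is invariant under the substitution \eqref{eq:swap}. Hence \eqref{eq:fourth} gives
\[
-D^4\cP(w)[v,v,v,v]\ge8(2+\alpha)\int_{-\pi}^{\pi}v(s)^4\Big(\int_\R M(s,t)\,dt\Big)ds .
\]
It suffices to show that the inner integral is positive for each $s$.

\proofstep{Step 2. Positivity of the inner integral.}
Fix $s$. Replacing $w$ by $\lambda^{-1}w(s+\lambda(\cdot-s))$, with $\lambda>0$, preserves the bound on the slope and multiplies the inner integral by $\lambda^{3+\alpha}$. Periodicity plays no role in this step, so we may assume that $2w(s)=1$. Then $y:=\delta_+w(s,t)$ satisfies
\[
|y-1|\le|t|/8 .
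\]
We write $\rho=t^2+y^2$ and consider three ranges of $t$.

If $0<|t|\le1/2$, then $15/16\le y\le17/16$. Thus $3t^2\le y^2$, that is, $t^2\le\rho/4$. Also $\rho\le353/256<\sqrt2$. Therefore
\[
B=\frac{(3+\alpha)\rho-(4+\alpha)t^2}{\rho^{3+\alpha/2}}\ge\frac{2+3\alpha/4}{\rho^{2+\alpha/2}}\ge\frac{2+3\alpha/4}{2\cdot2^{\alpha/4}}\ge1,
\]
where we used $2^{\alpha/4}\le1+\alpha/4$. Since $A\ge8$ by \eqref{eq:A}, we get $M\ge1$.

If $1/2<|t|\le7/5$, then $y\ge33/40$, and so $3y^2>2>t^2$. Thus $B>0$ and $M\ge0$.

If $|t|>7/5$, then $B\ge-t^2\rho^{-3-\alpha/2}\ge-|t|^{-4-\alpha}\ge-t^{-4}$. Thus $M\ge-4t^{-4}$.

Adding the three contributions, we conclude that
\[
\int_\R M(s,t)\,dt\ge1-8\int_{7/5}^\infty\frac{dt}{t^4}=1-\frac{1000}{1029}>0 .\qedhere
\]
\end{proof}

\end{document}
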